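\documentclass[preprint,11pt]{elsarticle}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newcommand{\m}{\mathfrak m}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\down}{{\downarrow}}
\newcommand{\downs}{{\downarrow^*}}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{facts}[theorem]{Facts}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\begin{frontmatter}

\title{Noetherian subsets of the quadratic tree of a regular local ring of dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

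\begin{abstract}
Let $D$ be a regular local ring of dimension two, and let $Q^*(D)$ consist of the quadratic tree of $D$ together with the valuation overrings that dominate $D$. Heinzer, Loper and Olberding proved that a subset of $Q^*(D)$ is Noetherian in the Zariski topology exactly when it lies below finitely many of these valuation rings. We give a short proof of their theorem that uses neither the patch topology nor spectral spaces. The main point is that the rings of $Q^*(D)$ that lie in a valuation ring $V$ and omit a given element of $V$ are covered by finitely many well-ordered chains.
\end{abstract}

\end{frontmatter}

\section{Introduction}

Let $D$ be a regular local ring of dimension two. Work of Zariski and Abhyankar shows that the 2-dimensional regular local overrings of $D$ are reached from $D$ by successive quadratic transforms, so that they form a tree $Q(D)$. Adjoining the valuation overrings that dominate $D$ gives a larger set $Q^*(D)$. Both sets carry the Zariski topology.

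In \cite[Theorem~5.6]{HLO}, Heinzer, Loper and Olberding determine the Noetherian subspaces of $Q^*(D)$. They show that the following conditions on a subset agree:
\begin{enumerate}
\item It is Noetherian.
\item It has finitely many irreducible components.
\item It lies below finitely many valuation rings that dominate $D$.
\item Its closure is Noetherian.
\end{enumerate}
Noetherian subspaces of the tree are a tool in the study of intersections of its rings; see \cite[Sections~5 and~6]{HLO} and \cite[Section~3]{HLOT}.

The proof in \cite{HLO}, which is the only one we know of, goes through the patch topology. The space of all local overrings dominating $D$ is shown to be spectral, the patch limit points of subsets of $Q(D)$ are classified, and it is deduced that $Q^*(D)$ is spectral \cite[Proposition~4.2, Theorems~4.7 and~4.8, Corollary~4.9]{HLO}. These results are then combined with Hochster's theory \cite{Hoc} and a description of the irreducible closed sets \cite[Lemma~5.5]{HLO}.

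The goal of this note is to prove the full theorem, Theorem~\ref{main} below, without any of these steps. Proposition~\ref{cover} shows that if $f$ belongs to a valuation ring $V \in Q^*(D)$, then finitely many well-ordered chains cover the rings of $Q^*(D)$ that lie in $V$ and omit $f$. It follows at once that the rings below $V$ form a Noetherian space. In the other direction, Lemma~\ref{union} observes that the union of an irreducible set of rings is a ring, so that Chevalley's extension theorem provides a valuation ring above it. Apart from textbook material, we use only the two theorems of Abhyankar that underlie the construction of the tree. No restriction is placed on $D$ or its residue field.

Several ideas are taken from \cite{HLO}. The proof there also reduces to the rings below one valuation ring, treats proper closed subsets by means of chains, and uses the finiteness of the set of poles of a function on a curve. The rays described in \cite[Remark~3.4]{HLO} suggest the chains used here. Taking a union is the usual way to find a generic point in a space of subrings, and we claim no novelty for that device. The simplification comes from Proposition~\ref{cover}, which treats regular local rings and valuation rings together and makes limit points unnecessary.

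\section{Notation and Terminology}

Local rings are not assumed to be Noetherian, and $\m_R$ is the maximal ideal of a local ring $R$. A local ring $S$ {\it dominates} $R$ if $R \subseteq S$ and $\m_R \subseteq \m_S$. A field counts as a valuation ring of itself. Numbered references to \cite{HLO} are to its arXiv version.

\begin{notation} \label{not}
Let $D$ be a 2-dimensional regular local ring with quotient field $F$ and residue field $k$.
\begin{enumerate}
\item $Q(D)$ is the set of 2-dimensional regular local rings between $D$ and $F$. Each of them dominates $D$, since an overring of a localization of $D$ at a nonmaximal prime has dimension at most one.

\item $Q^*(D)$ is the union of $Q(D)$ and the set of valuation rings of $F$ that dominate $D$. The {\it Zariski topology} on $Q^*(D)$ has as a basis the sets
$$
\cU(f_1,\ldots,f_r) = \{R \in Q^*(D) \mid f_1,\ldots,f_r \in R\}, \qquad f_1,\ldots,f_r \in F.
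$$
Subsets of $Q^*(D)$ are given the subspace topology.

\item For $R \in Q^*(D)$, let $\downs R$ be the set of rings in $Q^*(D)$ that are contained in $R$, and let $\down R = \downs R \cap Q(D)$. The complement of $\downs R$ is the union of the sets $\cU(f)$ with $f \notin R$, and an open set that meets $\downs R$ contains $R$. Hence $\downs R$ is the closure of $\{R\}$.

\item For a valuation ring $W \in Q^*(D)$, let $\Delta(W)$ be the set of rings in $Q^*(D)$ that are {\it dominated} by $W$.
\end{enumerate}
\end{notation}

We use freely that subspaces and finite unions of Noetherian subspaces are Noetherian. We also need the following standard facts about valuation rings; for items 1 and 2, see \cite[Theorems~10.1 and~10.2]{Mat}.

\begin{facts} \label{val} \mbox{}
\begin{enumerate}
\item (Chevalley) If $A$ is a subring of a field $K$ and $\mathfrak p$ is a prime ideal of $A$, then some valuation ring $O$ of $K$ contains $A$ and satisfies $\m_O \cap A = \mathfrak p$.

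\item Let $V$ be a valuation ring of $F$ with residue map $\pi\colon V \to K$. Then $O \mapsto W = \pi^{-1}(O)$ is a bijection from the valuation rings of $K$ to the valuation rings of $F$ contained in $V$, and $\m_W = \pi^{-1}(\m_O) \supseteq \m_V$.

\item An element of a rational function field $\kappa(\tau)$ lies in all but finitely many of the valuation rings of $\kappa(\tau)$ that contain $\kappa$. Indeed, its poles come from the irreducible factors of its denominator and possibly the place at infinity.
\end{enumerate}
\end{facts}

\begin{notation} \label{quad}
We recall the construction of quadratic transforms; see \cite{Ab} or \cite[Appendix~5]{ZS}. Let $\alpha \in Q(D)$ have maximal ideal $(x,y)\alpha$ and residue field $\kappa$, and set $t = y/x$.
\begin{enumerate}
\item The {\it quadratic transforms} of $\alpha$ are the localizations of $\alpha[t]$ and $\alpha[1/t]$ at primes containing $\m_\alpha$. The ring $\alpha[t]/x\alpha[t]$ is a polynomial ring $\kappa[\tau]$, where $\tau$ is the image of $t$. The transform $\ord_\alpha = \alpha[t]_{x\alpha[t]}$ is the {\it order valuation ring} of $\alpha$, and its residue field is $\kappa(\tau)$. The other transforms belong to $Q(D)$ and have residue fields finite over $\kappa$.

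\item A valuation ring $W$ of $F$ that dominates $\alpha$ dominates exactly one quadratic transform of $\alpha$. If $t \in W$, this transform is the localization of $\alpha[t]$ at $\m_W \cap \alpha[t]$. Iterating from $D$ gives the {\it quadratic sequence along} $W$. It stops only if it reaches an order valuation ring, which is then $W$.
\end{enumerate}
\end{notation}

\begin{facts}[Abhyankar] \label{ab} Assume Notation~\ref{not}.
\begin{enumerate}
\item Every $\beta \in Q(D)$ is the last term of a finite sequence $D = \alpha_0 \subset \cdots \subset \alpha_n = \beta$ in which each $\alpha_{i+1}$ is a quadratic transform of $\alpha_i$ \cite[Theorem~3]{Ab}. In particular, $\beta/\m_\beta$ is algebraic over $k$.

\item If the residue field of a valuation ring $V \in Q^*(D)$ is not algebraic over $k$, then $V = \ord_\alpha$ for some $\alpha \in Q(D)$ \cite[Theorem~1 and Proposition~3]{Ab}.
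\end{enumerate}
\end{facts}

\section{The downset of a valuation ring} \label{sec3}

Assume Notation~\ref{not}. We first consider the rings dominated by a valuation ring, and then the rings merely contained in it.

\begin{lemma} \label{chain}
Let $W$ be a valuation ring in $Q^*(D)$. Then $\Delta(W)$ consists of the terms of the quadratic sequence along $W$, together with $W$. In particular, $\Delta(W)$ is well-ordered by inclusion and is a Noetherian space.
\end{lemma}

\begin{proof}
The only valuation ring of $F$ dominated by $W$ is $W$ itself. If $W$ dominates $\beta \in Q(D)$, then it dominates every term of the sequence in Facts~\ref{ab}.1. By the uniqueness in Notation~\ref{quad}.2, that sequence is an initial part of the quadratic sequence along $W$. This gives the description of $\Delta(W)$.

Closed subsets of $\Delta(W)$ are initial segments, and the initial segments of a well-ordered set satisfy the descending chain condition.
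\end{proof}

\begin{proposition} \label{cover}
Let $V$ be a valuation ring in $Q^*(D)$, and let $f \in V$. Then $\downs V \setminus \cU(f)$ is contained in a finite union of sets of the form $\Delta(W)$.
\end{proposition}

\begin{proof}
Let $\pi\colon V \to K$ be the residue map, and let $\cW$ be the set of valuation rings in $\downs V$. We make two observations.
\begin{enumerate}
\item[(a)] {\it Every $R \in \downs V$ lies in $\Delta(W)$ for some $W \in \cW$.} Choose a valuation ring $O$ of $K$ that dominates the local ring $\pi(R)$. Then $W = \pi^{-1}(O)$ dominates $R$, and hence also $D$.

\item[(b)] {\it If $W \in \cW$, then $\pi(W)$ contains every element of $K$ that is algebraic over $k$.} This holds because $\pi(W)$ contains $\pi(D) = k$ and is integrally closed in $K$.
\end{enumerate}
If $K$ is algebraic over $k$, then $\cW = \{V\}$ by (b), so $\downs V = \Delta(V)$ by (a), and we are done.

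Otherwise $V = \ord_\alpha$ for some $\alpha \in Q(D)$ by Facts~\ref{ab}.2. With Notation~\ref{quad}, we have $V = \alpha[t]_{x\alpha[t]}$ and $K = \kappa(\tau)$. For each $W \in \cW$, item (b) gives $\kappa \subseteq \pi(W)$, so $\alpha \subseteq W$. Since $\m_\alpha \subseteq \m_V \subseteq \m_W$, the ring $W$ dominates $\alpha$.

Write $f = g/u$, where $g,u \in \alpha[t]$ and $u$ is a unit of $V$. Apply Facts~\ref{val}.3 to $\pi(t)$ and $\pi(1/u)$. It shows that, with finitely many exceptions $W_1,\ldots,W_n$, the rings in $\cW$ contain both $t$ and $1/u$.

Let $W \in \cW$ be none of these exceptions. Since $t \in W$, the successor of $\alpha$ in the chain $\Delta(W)$ is the localization $\beta$ of $\alpha[t]$ at $\m_W \cap \alpha[t]$. Since $u \notin \m_W$, we have $f \in \beta$. A ring in $\Delta(W)$ that omits $f$ therefore precedes $\beta$, so it is dominated by $\alpha$ and hence by $V$. Together with (a), this proves that
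\[
\downs V \setminus \cU(f) \ \subseteq\ \Delta(V) \cup \Delta(W_1) \cup \cdots \cup \Delta(W_n). \qedhere
\]
\end{proof}

\begin{corollary} \label{noeth}
For each valuation ring $V \in Q^*(D)$, the space $\downs V$ is Noetherian.
\end{corollary}

\begin{proof}
It is enough to show that every proper closed subset $\cC$ of $\downs V$ is Noetherian. Since $\cC$ is proper, $V \notin \cC$. Hence there are $f_1,\ldots,f_r \in V$ such that $\cC$ is disjoint from $\cU(f_1,\ldots,f_r)$, and so $\cC$ is covered by the sets $\downs V \setminus \cU(f_i)$. Each of these is Noetherian by Proposition~\ref{cover} and Lemma~\ref{chain}.
\end{proof}

\begin{example}
The chains in Proposition~\ref{cover} can be infinite. Let $\m_D = (x,y)D$, $V = \ord_D$ and $f = y/x$. We may take $u = 1$ in the proof, so the only exception is the rank two valuation ring $W \subset V$ that corresponds to the place $\tau = \infty$. In this case $\downs V \setminus \cU(f) = \Delta(W)$, a chain of order type $\omega + 1$.
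\end{example}

\section{Noetherian subsets of $Q^*(D)$} \label{sec4}

It remains to bound an irreducible set by a valuation ring. This step does not involve quadratic transforms.

\begin{lemma} \label{union}
If $\cT$ is an irreducible subset of $Q^*(D)$, then $A = \bigcup_{R \in \cT} R$ is a subring of a valuation ring $V \in Q^*(D)$. In particular, $\cT \subseteq \downs V$.
\end{lemma}

\begin{proof}
For $f_1,\ldots,f_r \in A$, the sets $\cT \cap \cU(f_i)$ are nonempty and open in $\cT$, so they have a point in common. Thus every finite subset of $A$ lies in a single member of $\cT$. It follows that $A$ is a ring. It also follows that $1 \notin \m_D A$, since every member of $\cT$ dominates $D$. Apply Facts~\ref{val}.1 to a maximal ideal of $A$ containing $\m_D A$. The resulting valuation ring $V$ of $F$ contains $A$ and dominates $D$.
\end{proof}

\begin{theorem}[{\cite[Theorem~5.6]{HLO}}] \label{main}
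Assume Notation~\ref{not}, and let $\cS$ be a nonempty subset of $Q^*(D)$. These conditions are equivalent.
\begin{enumerate}
\item $\cS$ is a Noetherian space.
\item The number of irreducible components of $\cS$ is finite.
\item $\cS \subseteq \downs V_1 \cup \cdots \cup \downs V_n$ for some valuation rings $V_1,\ldots,V_n \in Q^*(D)$.
\item $\cS$ has Noetherian closure in $Q^*(D)$.
\end{enumerate}
When $\cS \subseteq Q(D)$, they are also equivalent to:
\begin{enumerate}
\item[5.] $\cS$ has Noetherian closure in $Q(D)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) $\Rightarrow$ (2) This holds in every topological space.

(2) $\Rightarrow$ (3) The space $\cS$ is the union of its irreducible components. Apply Lemma~\ref{union} to each of them.

(3) $\Rightarrow$ (4) The set $\downs V_1 \cup \cdots \cup \downs V_n$ is closed, so it contains the closure of $\cS$. It is Noetherian by Corollary~\ref{noeth}.

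The implication (4) $\Rightarrow$ (1) follows by passing to a subspace. When $\cS \subseteq Q(D)$, so do (4) $\Rightarrow$ (5) and (5) $\Rightarrow$ (1).
\end{proof}

This completes the proof of the theorem. In \cite{HLO}, the description of the irreducible closed sets is a step toward Theorem~\ref{main}. Here it is not needed, but it can be recovered from the same arguments. For this we use one more result of Abhyankar: if the quadratic sequence along $W$ is infinite, then its union is $W$ \cite[Lemma~12]{Ab}.

\begin{corollary}[{\cite[Lemma~5.5]{HLO}}] \label{irr}
The irreducible closed subsets of $Q^*(D)$ are the sets $\downs R$, and those of $Q(D)$ are the sets $\down R$, where in both cases $R$ ranges over $Q^*(D)$.
\end{corollary}

\begin{proof}
Each $\downs R$ is the closure of a point and so is irreducible. Conversely, let $\cT$ be an irreducible closed subset of $Q^*(D)$, and let $A \subseteq V$ be as in Lemma~\ref{union}. We claim that $A \in Q^*(D)$. If $A \ne V$, choose $f \in V \setminus A$. By Proposition~\ref{cover}, finitely many sets $\Delta(W)$ cover $\cT$, so $\cT \cap \Delta(W)$ is dense in $\cT$ for some $W$. This dense subset meets $\cU(a)$ for each $a \in A$, so its union is $A$. By Lemma~\ref{chain} and the result just quoted, $A \in \Delta(W)$, which proves the claim. Every basic neighborhood of $A$ meets $\cT$, so $A \in \cT$ and $\cT = \downs A$.

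A set is irreducible exactly when its closure is. For the statement about $Q(D)$, it therefore suffices to show that $\down R$ is dense in $\downs R$, that is, that any $f_1,\ldots,f_r \in R$ lie in one member of $\down R$. This is clear if $R \in Q(D)$ or if $R$ is the union of an infinite quadratic sequence. In the remaining case $R = \ord_\alpha$, and $Q^*(D)$ contains infinitely many valuation rings $W \subsetneq R$. By the proof of Proposition~\ref{cover}, for all but finitely many of them the quadratic transform of $\alpha$ dominated by $W$ contains every $f_i$. This transform is properly contained in $\ord_\alpha$, so it belongs to $\down R$.
\end{proof}

\end{document}
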